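\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Axially symmetric $\sigma_k^\alpha$-curvature flows]{A short proof of convergence for axially symmetric flows by powers of the $\sigma_k$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Wang and Wu proved that closed, strictly convex, axially symmetric hypersurfaces of $\mathbb{R}^{n+1}$ and $\mathbb{S}^{n+1}$ moving with speed $\sigma_k^\alpha$ shrink to round points when $\alpha$ lies in an interval $[1/k,c(n,k)]$ with $c(n,k)>1/k$. We give a short proof which treats both spaces at once and needs no computer algebra. We show that the ratio of the two principal curvatures differs from $1$ by at most a constant times a power of the distance to the axis. Integrating the Codazzi equation then gives sharp upper and lower curvature bounds. The argument covers $1/k\le\alpha\le\frac1{k-1}$ if $n\le k^2$, and $1/k\le\alpha<\frac{n-k}{k(\sqrt n-1)^2}$ if $n>k^2$. This explicit range contains the original one.
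\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Write $\mathbb{R}^{n+1}(0)=\mathbb{R}^{n+1}$ and $\mathbb{R}^{n+1}(1)=\mathbb{S}^{n+1}$, and let $\epsilon\in\{0,1\}$. Given a smooth, strictly convex immersion $X_0$ of a closed connected $n$-manifold $M$ into $\mathbb{R}^{n+1}(\epsilon)$, we study the flow
\begin{equation}\label{flow}
\frac{\partial X}{\partial t}=-\sigma_k^\alpha\,\nu,\qquad X(\cdot,0)=X_0 .
\end{equation}
Here $\nu$ is the outward unit normal of $M_t=X(M,t)$, $\sigma_k$ is the elementary symmetric polynomial of degree $k$ in its principal curvatures, and $\alpha\ge1/k$.

\subsection{Background}\label{sec1.1}
For $\alpha=1/k$ the speed has degree one, and every strictly convex hypersurface shrinks to a round point. In Euclidean space this is due to Huisken \cite{H} for $k=1$ and to Andrews \cite{A07} for general $k$; for the sphere see Gerhardt \cite{G}. The Euclidean flows with $k=n$ were settled by Andrews \cite{A99}, Andrews, Guan and Ni \cite{AGN}, and Brendle, Choi and Daskalopoulos \cite{BCD}.

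For $k<n$ and $\alpha>1/k$, convergence in $\mathbb{R}^{n+1}$ from sufficiently pinched data was proved by Schulze \cite{S} for $k=1$ and by Andrews and McCoy \cite{AM} for general speeds. Schulze and Schn\"urer \cite[Appendix]{S} needed no pinching when $n=2$, $k=1$ and $\alpha\le5$. Recently Luo, Wei, Zhang and Zhou \cite{LWZZ} used an entropy to treat all strictly convex hypersurfaces of $\mathbb{R}^{n+1}$ for $2\le k\le n-1$ and the single exponent $\alpha=1$.

In the axially symmetric class, Li, Wang and Wu \cite{LWW} removed the pinching hypothesis for all $k$ and an interval of exponents, in both ambient spaces. Risa and Sinestrari \cite{RS} later treated general speeds in $\mathbb{R}^{n+1}$ when the axial curvature nowhere exceeds the rotational curvature.

\subsection{The main theorems}\label{sec1.2}
Our purpose is to give a simpler proof of the two main theorems of \cite{LWW}. Let $n\ge2$ and $1\le k\le n$. We call $\alpha$ \emph{admissible} if
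\begin{equation}\label{range}
\frac1k\le\alpha\le\frac1{k-1}\quad\text{when } n\le k^2,\qquad
\frac1k\le\alpha<\frac{n-k}{k(\sqrt n-1)^2}\quad\text{when } n>k^2 .
\end{equation}
The right endpoint always exceeds $1/k$; in the second case this amounts to $2\sqrt n>k+1$.

\begin{thm}\label{thm1.1}
Let $M_0\subset\mathbb{R}^{n+1}$ be smooth, closed, strictly convex and axially symmetric. For each $\alpha\ge1/k$, the flow \eqref{flow} has a unique maximal smooth solution. Its existence time $T$ is finite, and every $M_t$ is strictly convex and axially symmetric. If $\alpha$ is admissible, then $M_t$ shrinks to a point $o$ as $t\to T$, and the maps
\[
\tilde X=\frac{X-o}{R(t)},\qquad R(t)=\Big((k\alpha+1)\tbinom nk^{\alpha}(T-t)\Big)^{\frac1{k\alpha+1}},
\]
converge in $C^\infty$, exponentially in $\tau=-\log R$, to an embedding onto the unit sphere.
\end{thm}

\begin{thm}\label{thm1.2}
Let $M_0\subset\mathbb{S}^{n+1}$ be smooth, closed, strictly convex and axially symmetric. For each $\alpha\ge1/k$, the flow \eqref{flow} has a unique maximal smooth solution. Its existence time $T$ is finite, and every $M_t$ is strictly convex and axially symmetric. If $\alpha$ is admissible, then $M_t$ shrinks to a point $o$ as $t\to T$ and becomes round in the following sense. Write $M_t$ as the graph of $u(\cdot,t)$ over $\mathbb{S}^n$ in polar coordinates about $o$, and let $\Theta(t)$ be the radius of the spherical solution which vanishes at time $T$. Then $u/\Theta$ is bounded and converges to $1$ in $C^\infty(\mathbb{S}^n)$, exponentially in $\tau=-\log\Theta$.
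\end{thm}

\begin{rem}
Theorems 1.1 and 1.2 of \cite{LWW} follow by taking their constants $c_0(n,k)$ and $c_1(n,k)$ to be any admissible exponent above $1/k$. Nothing is lost quantitatively: we check in the appendix that every exponent reached in \cite{LWW} is admissible. For $k=1$ our bound is $\frac{\sqrt n+1}{\sqrt n-1}$. It equals $3.73\ldots$ for $n=3$ and $3$ for $n=4$, while the values computed in \cite{LWW} are $3.64\ldots$ and $2.93\ldots$.
\end{rem}

\subsection{The method and the plan of the paper}\label{sec1.3}
The proof in \cite{LWW} has two long parts. The first shows that the maximum of $\sigma_k^{2\alpha}\sum_{i<j}(\lambda_i^{-1}-\lambda_j^{-1})^2$ does not increase. This depends on the sign of a sextic polynomial, which is studied with Sturm's theorem and a computer. The resulting pinching improves only where the curvature is large. The second part must therefore show that the curvature is large everywhere. It uses estimates for the inner and outer radii, Tso's speed bound, integral estimates and the H\"older theory of degenerate parabolic equations, separately in each ambient space. In Euclidean space the degenerate theory can be replaced by mixed volume inequalities and a further lower bound for the speed, as in \cite{AM,RS}.

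We prove a different pinching estimate, which makes these steps unnecessary. If $\lambda$ and $\mu$ are the axial and rotational curvatures and $\rho$ is the radius of the orbit through a point, it reads
\[
|\lambda/\mu-1|\le C\rho^\gamma .
\]
The Codazzi equation is $d\log\mu=(\lambda/\mu-1)\,d\rho/\rho$. One integration thus shows that all principal curvatures, at all points, equal $r^{-1}(1+O(r^\gamma))$, where $r=\max_{M_t}\rho$. In particular the rescaled flow is uniformly parabolic. To prove the estimate we compare $\lambda/\mu$ with a barrier whose slope is chosen to cancel the quadratic gradient term in its evolution equation. What remains has the right sign when $\alpha$ is admissible.

Some ingredients are known. The sign of the gradient terms at a critical point of $\lambda/\mu$ was found by Andrews \cite{A10} for surfaces and by McCoy, Mofarreh and Wheeler \cite{MMW} under axial symmetry. That it is always favorable where $\lambda<\mu$ is the basis of \cite{RS}. Improving a pinching estimate by a small power of a weight is familiar from \cite{H}, where the weight is the mean curvature. The rate at which $\lambda-\mu$ vanishes at the poles also plays a role in the work of Guilfoyle and Klingenberg \cite{GK} on linear flows.

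Section \ref{sec2} contains the evolution equations. We prove the pinching estimate in \S\ref{sec3} and the main theorems in \S\ref{sec4}. The appendix only compares the two ranges of exponents and is not used in the proofs.

\section{Notation and preliminaries}\label{sec2}
After multiplying time by $\binom nk^\alpha$, we may take the speed to be
\[
F=\big(\sigma_k/\tbinom nk\big)^\alpha,\qquad\text{of degree }p=k\alpha\ge1 .
\]
Then $R^{p+1}=(p+1)(T-t)$. The letters $c,C$ denote positive constants depending only on $M_0,n,k,\alpha$.

\subsection{Standard facts}\label{sec2.1}
A closed, connected, strictly convex hypersurface is embedded and bounds a convex body, which lies in an open hemisphere if $\epsilon=1$ (Hadamard's theorem and \cite{dCW}). On such hypersurfaces $\dot F^{ij}=\partial F/\partial h_{ij}$ is positive definite, where $A=(h_{ij})$ is the second fundamental form. Hence the flow has a unique smooth solution for a short time, and by uniqueness it keeps the symmetries of $M_0$. It satisfies
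\begin{equation}\label{evoh}
\partial_th^i_j=\nabla^i\nabla_jF+F(h^i_lh^l_j+\epsilon\delta^i_j);
\end{equation}
see \cite{HP} for these facts. Contracting \eqref{evoh} with $\dot F$ shows that $\min_{M_t}F$ is nondecreasing. We let $[0,T)$ be the maximal interval on which the solution is smooth and strictly convex.

We use two interior estimates for a bounded solution of a uniformly parabolic linear equation $v_t=a^{ij}v_{ij}+a^iv_i+a^0$. If $a^{ij},a^i,a^0$ are bounded, then $v$ obeys a H\"older estimate (Krylov--Safonov). If they are H\"older continuous, then so are $D^2v$ and $v_t$, with estimates (Schauder). See \cite[Chapters IV and VII]{L}.

\subsection{Axially symmetric hypersurfaces}\label{sec2.2}
Regard $\mathbb{S}^{n+1}$ as the unit sphere of $\mathbb{R}^{n+2}$. Axial symmetry means that, in suitable coordinates, $M_t$ is invariant under $O(n)$ acting on the first $n$ coordinates. The hypersurface meets the axis in two umbilic points, the \emph{poles}. Let $s$ be arc length along a meridian joining them. On this meridian the first $n$ coordinates of $X$ are $\rho e$, where $e$ is a fixed unit vector and $\rho\ge0$. Let $\lambda$ be the principal curvature along the meridian and $\mu$ the one along the orbits, so that $\langle\nu,e\rangle=\mu\rho$.

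Take the inner product of $e$ with $\nu_s=\lambda X_s$, with $X_{ss}=-\lambda\nu-\epsilon X$ and with $X_t=-F\nu$. Also expand $e$ in terms of $X_s$, $\nu$ and, if $\epsilon=1$, $X$. This gives
\begin{equation}\label{rho}
(\mu\rho)_s=\lambda\rho_s,\quad \rho_{ss}=-(\lambda\mu+\epsilon)\rho,\quad
\rho_t=-F\mu\rho,\quad \rho_s^2+(\mu^2+\epsilon)\rho^2=1 .
\end{equation}
Thus $\rho$ is strictly concave in $s$. Its only critical point is the \emph{equator}, where it takes its maximum $r=r(t)$. There
\begin{equation}\label{equator}
r\mu=\sqrt{1-\epsilon r^2},\qquad r'=-F\,r\mu<0 .
\end{equation}
In particular $r\le r(0)$, and $r(0)<1$ if $\epsilon=1$. We set
\[
x=\frac\lambda\mu,\qquad \xi=x-1,\qquad y=\log\mu,\qquad b=\frac{\rho_s}{\rho},\qquad E=b^2+\lambda\mu+\epsilon .
\]
Away from the poles, the first two equations in \eqref{rho} become
\begin{equation}\label{codazzi}
y_s=\xi b,\qquad b_s=-E .
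\end{equation}

\subsection{The speed and the admissible exponents}\label{sec2.3}
Since $\sigma_k/\binom nk=\mu^k(1+k\xi/n)$, we have
\[
f:=\log F=py+\omega,\qquad\text{where }\ \omega=\omega(x)=\alpha\log\Big(1+\frac{k\xi}{n}\Big).
\]
The function $\omega$ is strictly increasing on $(0,\infty)$ and has the sign of $\xi$. Put
\[
q=q(x)=x\,\omega'(x)=\frac{px}{n+k\xi}>0 .
\]

\begin{lem}\label{lemrange}
An exponent $\alpha\ge1/k$ is admissible if and only if
\begin{equation}\label{star}
p<\frac{x}{x-1}+q(x)\qquad\text{for all }x>1 .
\end{equation}
\end{lem}
\begin{proof}
With $v=p/q=k+(n-k)/x$, the inequality reads $1/p>(1-1/x)(1-1/v)$. If $k=n$, the right side has the unattained supremum $(k-1)/k$. If $k<n$, then $v$ runs through $(k,n)$ and the right side equals $(n+1-v-n/v)/(n-k)$. For $n\le k^2$ this is strictly decreasing in $v$, again with unattained supremum $(k-1)/k$. For $n>k^2$ it attains its maximum $(\sqrt n-1)^2/(n-k)$ at $v=\sqrt n$.
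\end{proof}

\subsection{Evolution equations}\label{sec2.4}
Away from the poles we use the operator
\[
P=\frac\lambda F\,\partial_t-q\,\partial_s^2 .
\]
It satisfies $P(\phi(v))=\phi'Pv-q\phi''v_s^2$. If an invariant function $v$ attains its maximum over $M\times[0,t]$ at time $t>0$ and away from the poles, then $v_s=0$ and $Pv\ge0$ there.

\begin{lem}\label{lemevo}
We have $f_s=p\xi b+\omega_s$ and
\begin{align}
P\log\rho&=qE-\lambda\mu,\label{Prho}\\
Py&=q\xi E+px\xi b^2+\lambda\mu+\epsilon x,\label{Py}\\
P\omega&=qf_s(f_s-xb)-pq\xi E+q\xi(\lambda\mu-\epsilon)+pxb\,\omega_s .\label{Pomega}
\end{align}
\end{lem}
\begin{proof}
The formula for $f_s$ and \eqref{Prho} follow from \eqref{rho} and \eqref{codazzi}. The Hessian of $F$ has eigenvalues $F_{ss}$ and $bF_s$, so \eqref{evoh} gives
\[
\frac{\lambda_t}{F}=f_{ss}+f_s^2+\lambda^2+\epsilon,\qquad
\frac\lambda F\,y_t=xbf_s+\lambda\mu+\epsilon x .
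\]
By \eqref{codazzi} and $qx_s=x\omega_s$ we have $qy_{ss}=xb\,\omega_s-q\xi E$, and \eqref{Py} follows. Finally $\omega_t=q(\lambda_t/\lambda-y_t)$, so
\[
\frac\lambda F\,\omega_t=qf_{ss}+qf_s(f_s-xb)+q\xi(\lambda\mu-\epsilon).
\]
Inserting $qf_{ss}=q\omega_{ss}+pqy_{ss}$ gives \eqref{Pomega}.
\end{proof}

Substituting for $f_s$ in \eqref{Pomega}, we also get
\begin{equation}\label{Pomega2}
\begin{aligned}
P\omega={}&-q\xi\Big[p\big(2-(p-1)\xi\big)b^2+(p-1)\lambda\mu+(p+1)\epsilon\Big]\\
&+q\omega_s^2+\big(2pq\xi+(p-q)x\big)b\,\omega_s .
\end{aligned}
\end{equation}

\section{The pinching estimates}\label{sec3}
\subsection{The weighted estimate and two preliminary bounds}\label{sec3.1}
The goal of this section is the following theorem.

\begin{thm}\label{thmpinch}
If $\alpha$ is admissible, there are $\gamma\in(0,1)$ and $C$ such that
\begin{equation}\label{pinch}
|\xi|+|\log x|\le C\rho^\gamma\qquad\text{on }M\times[0,T).
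\end{equation}
\end{thm}

We begin with lower bounds, which hold for every $\alpha\ge1/k$.

\begin{lem}\label{lemlower}
There are constants $\mu_0,x_0>0$ such that $\mu\ge\mu_0$ and $x\ge x_0$ on $M\times[0,T)$. Moreover $T<\infty$.
\end{lem}
\begin{proof}
By \eqref{codazzi}, a minimum point of $\mu$ on $M_t$ is either umbilic or on the equator. In the first case $\mu^p=F\ge\min_{M_0}F$. In the second, $\mu^2=r^{-2}-\epsilon\ge r(0)^{-2}-\epsilon>0$.

At a negative spatial minimum of $\omega$ the bracket in \eqref{Pomega2} is nonnegative, so $\omega_t\ge0$. Since $\omega=0$ at the poles, the maximum principle gives $x\ge\min_{M_0}x$. Finally $r'\le-c$ by \eqref{equator}, so $T<\infty$.
\end{proof}

Thus strict convexity cannot be lost, and $T$ is the maximal time of smooth existence. This proves the assertions of Theorems \ref{thm1.1} and \ref{thm1.2} about general $\alpha\ge1/k$. From now on $\alpha$ is admissible. This hypothesis enters only through the next lemma.

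\begin{lem}\label{lemupper}
There are constants $x_1$ and $\rho_1>0$ such that $x\le x_1$ on $M\times[0,T)$, and $(p-1)\xi\le3/2$ wherever $\rho\le\rho_1$.
\end{lem}
\begin{proof}
If $p=1$, the bracket in \eqref{Pomega2} is always nonnegative, so $x\le\max_{M_0}x$, and the second claim is trivial. Let $p>1$.

\emph{The barrier.} Put
\[
x_*=\frac p{p-1},\qquad m(x)=\frac1{q(x)}\Big(p-\frac x{x-1}\Big).
\]
Then $m(x_*)=0$, and $0<m<1$ on $(x_*,\infty)$ by \eqref{star}. Hence the solution of
\[
\beta'=-\beta\,m(\beta),\qquad\beta(0)=2x_*,
\]
exists on $\mathbb{R}$ and decreases from $\infty$ to $x_*$. The function $\phi=\omega\circ\beta$ satisfies
\begin{equation}\label{phi}
\phi'=-q(\beta)m(\beta)=\frac\beta{\beta-1}-p,\qquad
\phi''=\frac{\beta\,m(\beta)}{(\beta-1)^2}.
\end{equation}
We shall find $a\in\mathbb{R}$ and $\delta\in(0,1)$ such that, away from the poles,
\begin{equation}\label{barrier}
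x<\beta(z),\qquad\text{where }z=y-\delta\log\rho-a .
\end{equation}
This can fail only on the closed set $\{x\ge x_*\}$, which contains no pole. So we can fix $a$ large enough that \eqref{barrier} holds at $t=0$ for every $\delta\in(0,1)$. At all times $z\ge z_0:=\log\mu_0-|\log r(0)|-a$. Set $x_1=\beta(z_0)$, and note that it does not depend on $\delta$.

\emph{The contact point.} Suppose that \eqref{barrier} fails, and let $W=\omega-\phi(z)$. At a first point of failure we have $x=\beta(z)\in[x_*,x_1]$ and
\begin{gather*}
\omega_s=\phi'z_s,\qquad z_s=(\xi-\delta)b,\\
0\le PW=P\omega-\phi'Py+\delta\phi'P\log\rho+q\phi''z_s^2 .
\end{gather*}
By Lemma \ref{lemevo} and \eqref{phi}, the last expression is a linear combination of $b^2$, $\lambda\mu$ and $\epsilon$. Its coefficients are smooth functions of $(x,\delta)\in[x_*,x_1]\times[0,1]$. Setting $\delta=0$ in these coefficients therefore changes it by at most $C\delta E$.

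For $\delta=0$ we have $f_s=(p+\phi')\xi b=xb$ by \eqref{phi}, so the first term of \eqref{Pomega} vanishes. This is the reason for our choice of $\beta$. The three contributions are then
\begin{align*}
P\omega&=-pq\xi E+px\xi\phi'b^2+q\xi(\lambda\mu-\epsilon),\\
-\phi'Py&=-\phi'q\xi E-px\xi\phi'b^2+qm(\lambda\mu+\epsilon x),\\
q\phi''z_s^2&=qm\,xb^2 .
\end{align*}
Since $(p+\phi')\xi=x$, their sum is
\[
-q(1-m)\big(xb^2+\lambda\mu+\epsilon x\big)-\epsilon q\xi .
\]
This is at most $-cE$, because $m<1$ on the compact interval $[x_*,x_1]$. Hence $0\le PW\le(C\delta-c)E$ with $c,C$ independent of $\delta$, which is impossible for small $\delta$.

So \eqref{barrier} holds for some $\delta>0$, and $x\le x_1$. As $\rho\to0$ we have $z\to\infty$ uniformly in time, since $\mu\ge\mu_0$. Then $\beta(z)\to x_*$, and the second claim follows from $(p-1)(x_*-1)=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thmpinch}}\label{sec3.2}
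We now know that $x\in[x_0,x_1]$. Hence $q$ and $\xi/\omega$ lie between positive constants. Let $w=\kappa y+\log\rho$. By \eqref{Prho} and \eqref{Py}, $Pw$ is a linear combination of $b^2$, $\lambda\mu$ and $\epsilon$ with bounded coefficients. The coefficient of $\lambda\mu$ is $\kappa(q\xi+1)+q-1$, which equals $qx\ge c$ when $\kappa=1$. We can therefore fix $\kappa\in(0,1)$ so close to $1$ that
\begin{equation}\label{Pw}
Pw\ge c\lambda\mu-C(b^2+\epsilon).
\end{equation}

For a new parameter $\delta\in(0,1)$, consider
\[
Z=|\omega|e^{-\delta w}=|\omega|\,(\mu^\kappa\rho)^{-\delta}.
\]
The trace-free part of $A$ is smooth and vanishes at the poles. So $\omega=O(\rho)$ on compact time intervals, and $Z$ extends continuously by zero to the poles.

Suppose that $Z$ is unbounded. Then it attains arbitrarily large new maxima at positive times. Since $\omega$ is bounded and $\mu\ge\mu_0$, one of these occurs at a point with $0<\rho\le\rho_1$. At that point $\omega_s/\omega=\delta w_s=\delta(\kappa\xi+1)b$, and by Lemma \ref{lemupper} the bracket in \eqref{Pomega2} is at least $(b^2+\epsilon)/2$. Using \eqref{Pw}, we find
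\[
0\le P\log Z=\frac{P\omega}{\omega}+q\frac{\omega_s^2}{\omega^2}-\delta Pw
\le(C\delta-c)(b^2+\epsilon)-c\,\delta\lambda\mu,
\]
with $c,C$ independent of $\delta$. This is impossible for small $\delta$.

Thus $Z$ is bounded for some $\delta>0$. Since $\mu\rho\le1$ by \eqref{rho}, we obtain $|\omega|\le C\rho^{(1-\kappa)\delta}$. This is \eqref{pinch} with $\gamma=(1-\kappa)\delta$. \qed

\section{Proof of Theorems \ref{thm1.1} and \ref{thm1.2}}\label{sec4}
\subsection{Contraction to a point}\label{sec4.1}
By \eqref{codazzi} and \eqref{pinch},
\begin{equation}\label{ys}
|y_s|\le C\,|(\rho^\gamma)_s| .
\end{equation}
As $\rho$ is monotone on each side of the equator, $y$ differs from its value on the equator by at most $Cr^\gamma$. With \eqref{equator} and \eqref{pinch} this gives
\begin{equation}\label{sharp}
|\log(r\lambda)|+|\log(r\mu)|\le Cr^\gamma\qquad\text{on all of }M_t .
\end{equation}
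In particular $r\lambda$ and $r\mu$ lie between positive constants, and
\begin{equation}\label{ode}
r^pF=1+O(r^\gamma),\qquad -r^pr'=1+O(r^\gamma).
\end{equation}
The flow is thus uniformly parabolic at scale $r$, and higher estimates follow from linear theory.

\begin{lem}\label{lemreg}
For every $j\ge0$ we have $|\nabla^jA|\le C_jr^{-1-j}$ on $M\times[0,T)$.
\end{lem}
\begin{proof}
It suffices to consider a time $t_0\ge T/2$. Divide lengths by $r(t_0)$ and time by $r(t_0)^{p+1}$. Since $r(t_0)\le r(0)$, the ambient curvature stays bounded, and \eqref{pinch} and \eqref{ys} hold with uniform constants. By \eqref{sharp} and \eqref{ode}, the principal curvatures lie in a fixed compact subset of $(0,\infty)$ during a time interval of fixed length ending at $t_0$.

Near any point, the flow is therefore the graph of a function $\psi(\zeta,t)$ over a backward parabolic cylinder of fixed size, with $\psi$, $D\psi$, $D^2\psi$ and $\psi_t$ bounded. It solves a smooth equation $\psi_t=\Phi(D^2\psi,D\psi,\psi,\zeta)$ which is uniformly parabolic along the solution. As in \cite{AM}, we differentiate in $\zeta$ and $t$ and apply the Krylov--Safonov estimate. This gives interior H\"older bounds for $D\psi$ and $\psi_t$, and hence for $F$.

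By \eqref{ys} and $|\rho_s|\le1$, $\mu$ is H\"older continuous in space. So is $\lambda$, which is a smooth function of $F$ and $\mu$. The tensor $A=\mu g+(\lambda-\mu)\,ds^2$ is then H\"older continuous in space, also across the poles, because $|\lambda-\mu|\le C\rho^\gamma$ and $|\nabla ds|\le C/\rho$. Thus $D^2\psi$ obeys a H\"older bound in space. Interpolation with $|\psi_t|\le C$ gives one in time. Schauder estimates for the differentiated equation now bound all derivatives of $\psi$. Scaling back proves the lemma.
\end{proof}

If $r$ had a positive limit, then by Lemmas \ref{lemlower} and \ref{lemreg} the maps $X(\cdot,t)$ would converge smoothly to a strictly convex immersion as $t\to T$, and the flow would extend past $T$. So $r\to0$. Integrating \eqref{ode} over $[t,T)$, we get
\begin{equation}\label{rate}
r=R\,\big(1+O(R^\gamma)\big),\qquad F=R^{-p}\big(1+O(R^\gamma)\big).
\end{equation}
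By \eqref{sharp} and Myers' theorem, $\operatorname{diam}M_t\le Cr$. The convex bodies bounded by the $M_t$ are strictly nested. They therefore shrink to a point $o$, which is interior to each of them.

\subsection{Rescaling and convergence}\label{sec4.2}
In either ambient space, write $M_t$ as the graph of $u(\cdot,t)$ over $\mathbb{S}^n$ in polar coordinates about $o$. At an extremum of $u(\cdot,t)$ the normal is radial, so $u_t=-F$ there. By \eqref{rate}, the locally Lipschitz functions $\max u$ and $\min u$ both have derivative $-R^{-p}(1+O(R^\gamma))$ almost everywhere. Both tend to $0$ as $t\to T$, and $R'=-R^{-p}$. Hence
\[
\tilde u:=u/R=1+O(R^\gamma).
\]

For $t$ near $T$, the convex hypersurface $M_t$ thus lies between the spheres of radii $R/2$ and $2R$ about $o$, which bounds $|D\tilde u|$. The formula for the second fundamental form of a radial graph expresses $D^2\tilde u$ smoothly in terms of $\tilde u$, $D\tilde u$ and the rescaled $A$. So Lemma \ref{lemreg} bounds all derivatives of $\tilde u$ by induction. The interpolation inequality $\|v\|_{C^j}^2\le C_j\|v\|_{C^0}\|v\|_{C^{2j}}$ now gives
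\begin{equation}\label{conv}
\|\tilde u-1\|_{C^j(\mathbb{S}^n)}\le C_jR^{\gamma/2}\qquad\text{for all }j\ge0 .
\end{equation}

If $\epsilon=1$, then $\Theta'=-\cot^p\Theta$ and $\Theta(T)=0$, so $\Theta=R(1+O(R^2))$. Theorem \ref{thm1.2} follows from \eqref{conv}.

If $\epsilon=0$, it remains to follow the parametrization. Write $\tilde X=\tilde u(\theta,\tau)\,\theta$, where $\tau=-\log R$ and $\theta(\cdot,\tau):M\to\mathbb{S}^n$ is a diffeomorphism. The component of $X_t=-F\nu$ orthogonal to $\theta$ gives
\[
\partial_\tau\theta=V(\theta,\tau),\qquad
V=\frac{R^pF\,D\tilde u}{\tilde u\sqrt{\tilde u^2+|D\tilde u|^2}} .
\]
Here $R^pF$ is the speed function evaluated on the graph of $\tilde u$, so $\|V\|_{C^j}\le C_je^{-\gamma\tau/2}$ by \eqref{conv}. By Gronwall's inequality, all derivatives of $\theta(\cdot,\tau)$ and the inverse of its differential stay bounded. Hence $\theta(\cdot,\tau)$ converges exponentially in $C^\infty$ to a diffeomorphism $M\to\mathbb{S}^n$, and so does $\tilde X$. This proves Theorem \ref{thm1.1}. \qed

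\appendix
\section{Comparison of the ranges of exponents}\label{app}
In \cite[\S3.2]{LWW} the constants $c_1(n,k)\le c_0(n,k)$ are chosen so that an explicit sextic $Q(x)=Q(x,k,n,\alpha)$ is nonpositive for all $x>0$ and all $\alpha\in[1/k,c_0(n,k)]$. The next statement shows that these intervals lie in \eqref{range}.

\begin{prop}
If $\alpha\ge1/k$ and $Q\le0$ on $(1,\infty)$, then $\alpha$ is admissible.
\end{prop}
\begin{proof}
We may assume $p>1$. With $\xi=x-1$, set
\[
N=n+k\xi+px\xi,\qquad \eta=\frac{(p-1)\,\xi\,(n+k\xi)}{N}.
\]
On $(1,\infty)$ the function $\eta$ is positive and bounded, and \eqref{star} says that $\eta<1$. Expanding both sides verifies the identity
\[
p\,\xi\,Q=N^3\Big[(\eta-1)\big((x+1)\eta+2\xi\big)-x\xi\eta\eta'\Big].
\]
So $Q\le0$ means $\eta'\ge\chi\,(\eta-1)$, where $\chi=((x+1)\eta+2\xi)/(x\xi\eta)\ge1/x$. The function $(\eta-1)\exp(-\int_2^x\chi)$ is then nondecreasing and tends to $0$ at infinity. Hence $\eta\le1$, and equality at one point would force $\eta\equiv1$ from that point on. This is impossible for a rational function with $\eta(1)=0$. Lemma \ref{lemrange} completes the proof.
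\end{proof}

\end{document}
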